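\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Extremal metrics on linear blow-ups]{Extremal Kähler metrics in every class on linear blow-ups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the blow-up of $\PP^n$ at any set of linearly independent points carries an extremal Kähler metric in every Kähler class as soon as $n\geq 50$, and we determine the classes in which this metric has constant scalar curvature. The existence result extends to blow-ups along independent linear subspaces of dimension less than $d$, provided that $n\geq 50d^2$. It follows from an explicit K-stability estimate for the moment polytope, which is uniform over the Kähler cone.
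\end{abstract}

\maketitle

\section{Introduction}

The blow-up of $\PP^n$ at a point is among the first manifolds on which Calabi \cite{Cal} found extremal Kähler metrics of non-constant scalar curvature. His metrics fill the whole Kähler cone. After Chen and Cheng \cite{CC2}, a manifold with an extremal metric in every Kähler class is called a \emph{Calabi dream manifold}. The property is fragile: it fails for some toric surfaces \cite{Don}, and already for the plane blown up at three collinear points \cite{DV}. It is also hard to establish when the scalar curvature does not have a negative sign. A recent example is Jubert's computer-assisted treatment of $\PP^3$-bundles over curves of genus at most one \cite{Jub}.

The problem addressed here is the first one that Calabi's example leaves open. \emph{Is the blow-up of $\PP^n$ at several linearly independent points a Calabi dream manifold?} The same question makes sense with linear subspaces in place of points. For one subspace, or for two complementary ones, the equation reduces to an ODE, and the answer is positive by the work of Hwang \cite{Hwa} and Guan \cite{Gua}. For several points there is no such reduction. In dimension two, we mention the metric of Chen, LeBrun and Weber \cite{CLW}, and the verification by Luo and Chen of the stability of all classes on the two-point blow-up (see the account in \cite{DM}).

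In higher dimension, the best results known to us come from gluing. Arezzo, Pacard and Singer \cite[Corollaries 2.1 and 2.2]{APS} obtained extremal metrics in the classes where all exceptional divisors, except possibly one, are sufficiently small. Seyyedali and Székelyhidi \cite{SS} extended the gluing method to centers of positive dimension. These constructions only reach an unspecified neighborhood of a part of the boundary of the Kähler cone.

Our main result covers the entire cone, in all dimensions above an explicit bound.

\begin{theorem}\label{thm-main}
Let $V_1,\dots,V_k$ be non-zero subspaces of $\C^{n+1}$, of dimension at most $d$, whose sum is direct. Let $X$ be the blow-up of $\PP^n$ along $\PP(V_1),\dots,\PP(V_k)$. If $n\geq 50d^2$, then every Kähler class on $X$ contains an extremal Kähler metric.
\end{theorem}

For points, we also decide when the metric has constant scalar curvature (cscK for short). Let $H$ be the pull-back of the hyperplane class and let $E_i$ be the exceptional divisors.

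\begin{corollary}\label{cor-main}
Let $n\geq 50$, and let $X$ be the blow-up of $\PP^n$ at $k$ linearly independent points, with $1\leq k\leq n+1$. Then $X$ is a Calabi dream manifold. A Kähler class on $X$ contains a cscK metric if and only if $k=n+1$ and the class is a positive multiple of
\[ H-\eps(E_1+\dots+E_{n+1}),\qquad 0<\eps<\tfrac12 . \]
\end{corollary}

For small exceptional divisors, this description of the cscK classes is due to Arezzo, Pacard and Singer \cite{AP,APS}. The bound $50$ comes from the method. We do not settle the question for points in dimensions $3\leq n\leq 49$.

These manifolds are toric, so it is enough to prove an inequality for convex functions on the moment polytope. Zhou and Zhu \cite{ZZ} obtained inequalities of this type by cutting the polytope into cones over its facets. Delcroix and Jubert \cite{DJ} extended their criterion to weights and to arbitrary labelled polytopes. The criterion fails on our polytopes, because the exceptional facets are too far from the center (Remark~\ref{rem-ZZ}). We therefore spend only a small part of the boundary measure on the cone decomposition, and this part provides the strict positivity. The rest is carried into the interior along segments. One family of segments accounts exactly for the largest exceptional divisor. The other segments are parallel to the edges of the simplex, and are weighted so that they avoid the remaining exceptional facets.

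Section~\ref{sec-polytopes} contains the sufficient condition for stability and the inequalities along segments. In Section~\ref{sec-geometry} we recall the link with extremal metrics, describe the polytopes, and study the case of a single center. Theorem~\ref{thm-main} is proved in Section~\ref{sec-application}. Section~\ref{sec-examples} is devoted to blow-ups at points and to Corollary~\ref{cor-main}.

\section{K-stability of labelled polytopes: a sufficient condition}\label{sec-polytopes}

\subsection{Uniform K-stability}

Consider an $n$-dimensional affine space with a Lebesgue measure $dx$, and a compact convex polytope $P=\{L_j\geq 0\}$ in it, with one affine function $L_j$ for each facet $F_j$. We write $|P|$ for its volume. The labels $L_j$ determine a measure $d\sigma$ on $\partial P$, by $dL_j\wedge d\sigma=-dx$ on $F_j$. There is a unique affine function $A$, the \emph{extremal affine function} of $P$, for which
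\[ \DF(f)=\int_{\partial P}f\,d\sigma-\int_P Af\,dx \]
vanishes on all affine functions $f$.

Convex functions are always assumed to be continuous up to the boundary. Fix an interior point $b$ of $P$. A convex function $f$ is \emph{normalized} if $f\geq f(b)=0$.

\begin{define}\label{def-stable}
The polytope $P$ is \emph{uniformly K-stable} if there is a $\lambda>0$ such that $\DF(f)\geq\lambda\int_Pf\,dx$ for all normalized convex functions $f$.
\end{define}

\begin{remark}\label{rem-norm}
This condition gives $\int_{\partial P}f\,d\sigma\leq(1+\lambda^{-1}\sup_P|A|)\,\DF(f)$ for normalized $f$. Hence it implies the version of uniform K-stability that is stated with Donaldson's boundary norm \cite{Don}.
\end{remark}

\subsection{The sufficient condition}

We first recall the cone decomposition of Zhou and Zhu \cite{ZZ}, with arbitrary labels and base point as in \cite[Section 2.2]{DJ}.

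\begin{lemma}\label{lem-cone}
If $f$ is convex and normalized, then
\[ \sum_jL_j(b)\int_{F_j}f\,d\sigma\geq(n+1)\int_Pf\,dx . \]
If $b$ is the barycenter of $P$ and $g$ is affine, then $\sum_jL_j(b)\int_{F_j}g\,d\sigma=n\int_Pg\,dx$.
\end{lemma}

\begin{proof}
Parametrize the cone over $F_j$ with vertex $b$ by $x=b+t(\xi-b)$, where $\xi\in F_j$ and $0\leq t\leq1$. Then $dx=L_j(b)t^{n-1}dt\,d\sigma(\xi)$. The first claim follows from $f(x)\leq tf(\xi)$. For the second, Stokes' theorem identifies the left-hand side with $\int_P\big(ng+dg(x-b)\big)dx$, and $dg(x-b)$ has integral zero.
\end{proof}

When $L_j(b)\leq1$ for all $j$, the part of the boundary measure that Lemma~\ref{lem-cone} does not use is the non-negative measure
\[ d\sigma_b=(1-L_j(b))\,d\sigma\quad\text{on }F_j . \]

\begin{theorem}\label{thm-criterion}
Assume that $L_j(b)\leq 1$ for all $j$. Let $\psi$ be an integrable function on $P$ such that
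\[ \int_{\partial P}f\,d\sigma_b\geq\int_P\psi f\,dx \]
for all non-negative convex functions $f$. If $\psi+n+1\geq A+\lambda$ on $P$, then $\DF(f)\geq\lambda\int_Pf\,dx$ for all normalized convex functions $f$.
\end{theorem}

\begin{proof}
Add the assumed inequality to the one in Lemma~\ref{lem-cone}, and use $f\geq0$.
\end{proof}

The work lies in finding a good function $\psi$. The next two subsections provide the tools.

\subsection{Case of an interval}

The following lemma is an instance of the classical sign-change criterion for convex inequalities \cite{KN}. It plays the role of the root counting in \cite{Hwa,Gua}.

\begin{lemma}\label{lem-interval}
Let $w$ be positive and integrable on $(0,a)$, and let $U$ be convex on $(0,a)$ with $Uw$ integrable. Let $\alpha_0,\alpha_1\geq0$, and let $B$ be affine. If the inequality
\[ \alpha_0\,\phi(0)+\alpha_1\,\phi(a)\geq\int_0^a(B-U)\,\phi\,w\,ds \]
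is an equality for all affine $\phi$, then it holds for all convex $\phi$ on $[0,a]$.
\end{lemma}

\begin{proof}
The set $\{B>U\}$ is an interval. If it is empty, the case $\phi=1$ shows that $\alpha_0=\alpha_1=0$ and $B=U$. Otherwise, let $s_1<s_2$ be its endpoints, and subtract an affine function from $\phi$ so that $\phi(s_1)=\phi(s_2)=0$. Then $\phi\leq0$ on $[s_1,s_2]$ and $\phi\geq0$ outside of $(s_1,s_2)$. So the left-hand side is non-negative and the integrand is non-positive.
\end{proof}

\subsection{Case of truncated simplices}

For a finite set $S$, let
\[ \Delta_S=\Big\{y\in\R_{\geq0}^S\ \Big|\ \sum_j y_j=1\Big\},\qquad y_I=\sum_{j\in I}y_j\quad\text{for }I\subset S. \]
We give $\Delta_S$ the labels $y_j$, and the measure $dy$ which is the product of all the $dy_j$ but one. If $S$ has one element, $dy$ is the unit mass. The boundary measure on $\{y_j=0\}$ is then the measure of $\Delta_{S\setminus\{j\}}$.

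For $j\neq k$, a \emph{$(j,k)$-chord} is a maximal segment of $\Delta_S$ parallel to $e_j-e_k$. Sums over $j\neq k$ run over ordered pairs.

\begin{lemma}\label{lem-chords}
Let $S$ have $m\geq2$ elements and let $Q\subset\Delta_S$ be a polytope. For $j\neq k$, let $\omega_{jk}=\omega_{kj}\geq0$ be a measurable function on $\Delta_S$ which is constant on each $(j,k)$-chord. Assume that
\begin{enumerate}
\item[(a)] every $(j,k)$-chord which meets $Q$, and on which $\omega_{jk}\neq0$, is contained in $Q$;
\item[(b)] $\sum_{k}\omega_{jk}y_k\leq1$ almost everywhere on $\{y_j=0\}$, for each $j$.
\end{enumerate}
Then every non-negative convex function $f$ on $Q$ satisfies
\[ \sum_{j}\int_{Q\cap\{y_j=0\}}f\,d\sigma\geq\int_Q\Big(\sum_{j\neq k}\omega_{jk}\Big)f\,dy . \]
In particular, for $Q=\Delta_S$ and $\omega_{jk}=1$, we get $\int_{\partial\Delta_S}f\,d\sigma\geq m(m-1)\int_{\Delta_S}f\,dy$.
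\end{lemma}

\begin{proof}
The $(j,k)$-chord issued from $\xi\in\{y_j=0\}$ consists of the points $\xi+x(e_j-e_k)$ with $0\leq x\leq\xi_k$, and $dy=dx\,d\sigma(\xi)$. Its other end is obtained by exchanging the coordinates $j$ and $k$ of $\xi$, which preserves $d\sigma$. The mean of a convex function on a segment is at most the mean of its two end values. By (a), this gives
\[ 2\int_Q\omega_{jk}f\,dy\leq\int_{Q\cap\{y_j=0\}}\omega_{jk}y_kf\,d\sigma+\int_{Q\cap\{y_k=0\}}\omega_{jk}y_jf\,d\sigma . \]
Now sum over unordered pairs and apply (b).
\end{proof}

\begin{remark}
For $\omega_{jk}=1$, this is Donaldson's integration by parts \cite{Don} applied to the Fubini--Study metric, whose inverse Hessian is proportional to $\sum y_jy_k(e_j-e_k)^{\otimes2}$. The use of non-integrable matrix fields to prove stability appears in \cite{Leg}.
\end{remark}

The next proposition is our main technical result. It shows that one can truncate the simplex, and give up the new facets altogether, at a cost of only $1/3$ in the constant $m(m-1)$. Near the truncations there is even a gain.

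\begin{prop}\label{prop-lateral}
Let $S$ be a set of $m$ elements, partitioned into blocks of at most $d$ elements, with $m\geq50d$ and $m\geq49d^2$. There is a measurable function $\Psi$ on $\Delta_S$ with the following properties.
\begin{enumerate}
\item[(i)] Let $Q=\{y\in\Delta_S\mid y_I\leq c_I\text{ for all blocks }I\}$, where all $c_I\geq1/2$. Then every non-negative convex function $f$ on $Q$ satisfies
\[ \sum_j\int_{Q\cap\{y_j=0\}}f\,d\sigma\geq\int_Q\Psi f\,dy . \]
\item[(ii)] $\Psi\geq m(m-1)-1/3$.
\item[(iii)] $\Psi(y)\geq0.94\,m^2/(1-y_K)$ whenever $y_K>1/2$ for a block $K$.
\end{enumerate}
\end{prop}

\begin{proof}
We ignore the sets $\{y_K=1\}$, which have codimension at least two. Put $\kappa=56d/m$, so that $\kappa<8$. For $j\neq k$, let $I$ and $J$ be the blocks of $j$ and $k$, possibly equal, and set
\[ t_{jk}=y_{I\cup J},\qquad\tilde\omega_{jk}=1-\kappa\,t_{jk}^3+\kappa\sum_{K\neq I,J}y_K^4 . \]
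Define
\[
\omega_{jk}=\begin{cases}
0&\text{if }t_{jk}>1/2,\\
(1-y_K)^{-1}&\text{if }y_K>1/2\text{ for some block }K\neq I,J,\\
\tilde\omega_{jk}&\text{otherwise,}
\end{cases}
\qquad\Psi=\sum_{j\neq k}\omega_{jk}.
\]
These weights are non-negative, symmetric, and constant on $(j,k)$-chords. We write $T_q=\sum_Ky_K^q$, the sum being over all blocks.

\smallskip
\emph{Proof of (i).} If $\omega_{jk}\neq0$ on a chord, then $y_I,y_J\leq1/2$ all along it, and the other block sums are constant. This proves condition (a) of Lemma~\ref{lem-chords}.

For (b), suppose first that $y_K>1/2$ for some $K$. Then $\omega_{jk}$ vanishes if $j$ or $k$ is in $K$, and equals $(1-y_K)^{-1}$ otherwise. So $\sum_k\omega_{jk}y_k\leq1$. Suppose next that all block sums are at most $1/2$. Then $\omega_{jk}\leq1-\kappa y_J^3+\kappa T_4$, and this upper bound is non-negative. Therefore
\[ \sum_k\omega_{jk}y_k\leq\sum_Jy_J\,(1-\kappa y_J^3+\kappa T_4)=1 . \]

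\smallskip
\emph{Proof of (iii).} For every block $K$, the number of ordered pairs of distinct indices outside of $K$ is at least
\begin{equation}\label{eq-pairs}
(m-d)(m-d-1)\geq0.98\cdot0.96\,m^2\geq0.94\,m^2 .
\end{equation}
This gives (iii). It also gives (ii) at the points where some block sum exceeds $1/2$.

\smallskip
\emph{Proof of (ii).} We may now assume that all block sums are at most $1/2$, so that $T_4\leq1/8$. Let $Z$ be the number of ordered pairs with $t_{jk}>1/2$. For such a pair $\tilde\omega_{jk}\leq1$, hence $\Psi\geq\sum_{j\neq k}\tilde\omega_{jk}-Z$. Expanding $(y_I+y_J)^3$, we find
\[ \sum_{j\neq k}t_{jk}^3\leq2md\,T_3+6d^2\,T_2 . \]
Together with \eqref{eq-pairs}, this yields
\begin{equation}\label{eq-Psi}
\Psi-m(m-1)\geq\kappa\sum_K\varphi(y_K)-Z,\qquad\varphi(u)=0.94\,m^2u^4-2md\,u^3-6d^2u^2 .
\end{equation}

With $x=mu/d$, we have $\varphi(u)=u\,(d^3/m)(0.94x^3-2x^2-6x)$. The minimum of this cubic on $x\geq0$ is about $-12.95$, attained near $x=2.33$. Thus
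\begin{equation}\label{eq-phi1}
\varphi(u)\geq-14\,u\,d^3/m\qquad\text{for all }u\geq0 .
\end{equation}
If $u>1/4$, then $x>12.5$, and
\begin{equation}\label{eq-phi2}
\kappa\,\varphi(u)=56\,dm\,u^4\Big(0.94-\frac2x-\frac6{x^2}\Big)\geq40\,dm\,u^4 .
\end{equation}

It remains to bound $Z$. In a pair with $t_{jk}>1/2$, one index lies in a block $K$ with $y_K>1/4$, and the other lies in a block $J\neq K$ with $y_J>1/2-y_K$. Let $N_K$ be the number of indices contained in such blocks $J$. We claim that $N_K\leq20\,m\,y_K^4$. If $y_K\geq0.48$, this follows from $N_K\leq m$. If $1/4<y_K<0.48$, then the sums $y_J$ with $J\neq K$ add up to less than $3/4$, so
\[ N_K\leq\frac{3d/4}{1/2-y_K}\leq\frac{0.015\,m}{1/2-y_K}. \]
The log-concave function $20u^4(1/2-u)$ exceeds $0.015$ at $u=1/4$ and at $u=0.48$, hence also in between. This proves the claim.

By the claim and \eqref{eq-phi2},
\[ Z\leq\sum_{y_K>1/4}2d\,N_K\leq\kappa\sum_{y_K>1/4}\varphi(y_K). \]
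Finally, \eqref{eq-Psi} and \eqref{eq-phi1} give
\[ \Psi-m(m-1)\geq-14\,\kappa\,\frac{d^3}{m}=-784\,\frac{d^4}{m^2}\geq-\frac{784}{2401}>-\frac13 .\qedhere \]
\end{proof}

\section{Geometric origin of the polytopes}\label{sec-geometry}

\subsection{Extremal metrics on toric manifolds}

A Kähler class on a compact toric manifold determines a Delzant polytope. We label it by affine functions whose linear parts are the primitive inward normals. Up to a constant factor, the function $A$ gives the scalar curvature of an invariant extremal metric, if there is one. In particular, $A$ is constant if and only if the Futaki invariant of the class vanishes.

The only analytic result we need is the following. It combines the work of Chen--Cheng \cite{CC2,CC3} and He \cite{He} with that of Donaldson \cite{Don} and Zhou--Zhu \cite{ZZ}. The class need not be rational.

\begin{theorem}[see \cite{Leg,Apo}]\label{thm-YTD}
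If the Delzant polytope of a Kähler class on a compact toric manifold is uniformly K-stable, then this class contains an extremal Kähler metric.
\end{theorem}

\subsection{Linear blow-ups as toric manifolds}

Let $X$ be as in Theorem~\ref{thm-main}, with $k\geq1$. Choose a basis of $\C^{n+1}$, indexed by $\{0,\dots,n\}$, in which each $V_i$ is spanned by a block of basis vectors. Each remaining index forms a block by itself. We obtain a partition of $\{0,\dots,n\}$ into blocks of at most $d$ elements, and a toric structure on $X$.

After scaling, a Kähler class on $X$ has the form $H-\sum\eps_IE_I$, where $I$ runs over the blocks corresponding to the $V_i$. We put $\eps_I=0$ for the other blocks. The degree of the class on a line in a fiber of $E_I$ is $\eps_I$. Its degree on the strict transform of a line joining coordinate points in two different blocks $I$ and $J$ is $1-\eps_I-\eps_J$. Thus $\eps_I>0$ for each center, and
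\begin{equation}\label{eq-cone}
\eps_I+\eps_J<1\qquad\text{for }I\neq J .
\end{equation}

Let $\Delta=\Delta_{\{0,\dots,n\}}$, with coordinates $z_j$. The Delzant polytope of the class is
\[ P=\{z\in\Delta\mid z_I\leq1-\eps_I\text{ for all }I\}. \]
Its facets are the $F_j$, with labels $z_j$, and the exceptional facets $G_I$ for $\eps_I>0$, with labels $1-\eps_I-z_I$. By \eqref{eq-cone}, the removed pieces
\[ C_I=\{z\in\Delta\mid z_I\geq1-\eps_I\} \]
are pairwise disjoint. Conversely, any such disjoint truncation has the normal fan of $X$, so these inequalities describe the Kähler cone.

From now on, $I_0$ is a block for which $\eps_I$ is largest, and $S$ is the complement of $I_0$. We set
\[ a=1-\eps_{I_0},\qquad\eps_*=\min(a,1/2),\qquad p=|I_0|,\qquad m=|S|=n+1-p . \]
By \eqref{eq-cone} and the choice of $I_0$,
\begin{equation}\label{eq-small}
\eps_I\leq\eps_*\qquad\text{for all }I\neq I_0 .
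\end{equation}
The assumption $n\geq50d^2$ implies that $m\geq50d$, $m\geq49d^2$ and $m\geq0.98\,n$.

\subsection{The case of a single center}

Let $P_0=\{z\in\Delta\mid z_{I_0}\leq a\}$ be the polytope in which only the deepest truncation is made, and let $A_0$ be its extremal affine function. On $P_0$ we use the coordinates
\[ z=(su,ry),\qquad s\in[0,a],\quad r=1-s,\quad u\in\Delta_{I_0},\quad y\in\Delta_S . \]
With $w(s)=s^{p-1}r^{m-1}$, the volume is $w\,ds\,du\,dy$, and the boundary measure is
\begin{itemize}
\item $w(a)\,du\,dy$ on $G_{I_0}$;
\item $(w/r)\,ds\,du\,d\sigma(y)$ on $F_j$, for $j\in S$;
\item $(w/s)\,ds\,d\sigma(u)\,dy$ on $F_j$, for $j\in I_0$, if $p\geq2$;
\item $dy$ on the facet $\{s=0\}$, if $p=1$.
\end{itemize}
Note that $w(0)=1$ if $p=1$, and $w(0)=0$ otherwise.

The function $A_0$ is invariant under permutations of $I_0$ and of $S$, so it depends only on $s$. The boundary of a simplex with $q\geq2$ vertices has $q(q-1)$ times the mass of the simplex. Hence, for $\phi$ affine in $s$,
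\begin{equation}\label{eq-A0}
\int_0^aA_0\,\phi\,w\,ds=w(0)\phi(0)+w(a)\phi(a)+\int_0^a\Big(\frac{p(p-1)}s+\frac{m(m-1)}r\Big)\phi\,w\,ds .
\end{equation}

\begin{prop}\label{prop-A0}
We have $A_0\leq n(n+1)+14p^3/a$ on $P_0$. Consequently,
\begin{equation}\label{eq-A0bound}
\eps_*A_0\leq0.52\,n^2\qquad\text{and}\qquad\eps_*|A_0|\leq0.52\,n^3\qquad\text{on }P_0 .
\end{equation}
\end{prop}

\begin{proof}
The function $\Theta=s^pr^m$ satisfies
\[ \Theta'=\big(p-(n+1)s\big)w,\qquad\Theta''=\Big(\frac{p(p-1)}s+\frac{m(m-1)}r-n(n+1)\Big)w . \]
Put $h=A_0-n(n+1)$ and $\tau=1+p-(n+1)a$. Integration by parts in \eqref{eq-A0} gives
\[ \int_0^ah\,\phi\,w\,ds=w(a)\big(\tau\phi(a)-a(1-a)\phi'\big) \]
for affine $\phi$. Let $\rho$ be the probability density on $[0,a]$ proportional to $w$. Let $\bar s$ be its mean, $v$ its variance, and $t=a-\bar s$. Then
\begin{equation}\label{eq-h}
h(s)=\rho(a)\Big(\tau+\frac{\tau t-a(1-a)}{v}\,(s-\bar s)\Big).
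\end{equation}

Since $\rho(s)/s^{p-1}$ is non-increasing, we have $\rho(s)\geq\rho(a)(s/a)^{p-1}$. Integrating this against $1$ and against $s$ gives
\[ \rho(a)\leq\frac pa,\qquad a^2\rho(a)\leq(p+1)\,\bar s . \]
For the same reason, $\rho$ is a mixture of the densities $ps^{p-1}/c^p$ on $[0,c]$, with $c\leq a$. These have first and second moments $pc/(p+1)$ and $pc^2/(p+2)$. It follows that
\begin{equation}\label{eq-t}
t\geq\frac a{p+1},\qquad\bar s^2\leq p(p+2)\,v .
\end{equation}
On $[\bar s,a]$ we have $s/a\geq(s-\bar s)/t$. Therefore $v\geq\rho(a)t^3/(p+2)$, and
\[ \frac{\rho(a)\,t^2}{v}\leq\frac{(p+1)(p+2)}a . \]
Finally, $\int_0^a\Theta'\,ds\geq0$ gives $(n+1)\bar s\leq p$, so that $-(n+1)t\leq\tau\leq p+1$.

Inserting these bounds in \eqref{eq-h}, we obtain
\begin{align*}
h(a)&\leq(p+1)\rho(a)\Big(1+\frac{t^2}v\Big)\leq\frac{p(p+1)+(p+1)^2(p+2)}a,\\
h(0)&\leq(p+1)\rho(a)+(n+1)\bar s\,\frac{\rho(a)t^2}v+\frac{a\rho(a)\bar s}v\leq\frac{p(p+1)+2p(p+1)(p+2)}a .
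\end{align*}
Both numerators are at most $14p^3$, and $h$ is affine. This proves the first statement.

As $n\geq50d^2$, we get $\eps_*A_0\leq n(n+1)/2+14d^3\leq0.52\,n^2$. Let $b$ be the barycenter of $P_0$. Then $A_0(b)=\sigma(\partial P_0)/|P_0|>0$. By Minkowski's classical inequality for the barycenter, $b-(z-b)/n\in P_0$ for all $z\in P_0$. Evaluating $A_0$ at this point gives $A_0(z)\geq-n\sup_{P_0}A_0$, which completes the proof of \eqref{eq-A0bound}.
\end{proof}

\section{Geometric application of the sufficient condition}\label{sec-application}

We keep the notation of Section~\ref{sec-geometry} and the assumption $n\geq50d^2$. We take as base point $b$ the barycenter of $P_0$. Its coordinates are $\bar s/p$ on $I_0$ and $(1-\bar s)/m$ on $S$. For $I\neq I_0$ we have $b_I\leq d/m<1/2$, so $b$ is interior to $P$. Every label of $P$ is at most $1$ at $b$. We will show that Theorem~\ref{thm-criterion} applies with $\psi=A_0-n-2/3$.

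\subsection{The boundary inequality}

\begin{prop}\label{prop-boundary}
Every non-negative convex function $f$ on $P$ satisfies
\[ \int_{\partial P}f\,d\sigma_b\geq\int_P\Big(A_0-n-\frac23\Big)f\,dz . \]
\end{prop}

\begin{proof}
The density $d\sigma_b/d\sigma$ has a constant value $\ell_1$ on the facets $F_j$ with $j\in I_0$, a constant value $\ell_2$ on those with $j\in S$, and a constant value $\ell_3$ on $G_{I_0}$. These values lie in $[0,1]$, and $\ell_2\geq1-1/m\geq0.98$. We discard the other exceptional facets, whose contribution is non-negative.

In the coordinates $(s,u,y)$, the polytope $P$ is given by the condition $y\in Q_s$, where
\[ Q_s=\{y\in\Delta_S\mid y_I\leq(1-\eps_I)/r\text{ for all }I\neq I_0\}. \]
The sets $Q_s$ increase with $s$. By \eqref{eq-small}, they have the form required in Proposition~\ref{prop-lateral}, and $Q_s=\Delta_S$ when $r\leq1/2$. The function $f$ is convex in each of $s$, $u$ and $y$ separately. We use these three variables in turn.

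\smallskip
\emph{The variable $u$.} If $p\geq2$, apply Lemma~\ref{lem-chords} on $\Delta_{I_0}$ with $s$ and $y$ fixed, and integrate. This gives
\begin{equation}\label{eq-u}
\sum_{j\in I_0}\int_{F_j}f\,d\sigma_b\geq\int_P\ell_1\frac{p(p-1)}s\,f\,dz .
\end{equation}

\smallskip
\emph{The variable $y$.} Put $\Psi_s=\Psi$ if $r>1/2$, and $\Psi_s=m(m-1)$ if $r\leq1/2$. Apply Proposition~\ref{prop-lateral} in the first case and Lemma~\ref{lem-chords} in the second, with $s$ and $u$ fixed. This gives
\begin{equation}\label{eq-y}
\sum_{j\in S}\int_{F_j}f\,d\sigma_b\geq\int_P\ell_2\frac{\Psi_s(y)}r\,f\,dz .
\end{equation}

\smallskip
\emph{The variable $s$.} Put
\[ B=A_0-n,\qquad U=\ell_1\frac{p(p-1)}s+\ell_2\frac{m(m-1)}r . \]
By the second part of Lemma~\ref{lem-cone}, we have $\int_{\partial P_0}g\,d\sigma_b=\int_{P_0}Bg\,dz$ for all affine $g$. For $g=\phi(s)$, this reads
\[ \ell_1w(0)\phi(0)+\ell_3w(a)\phi(a)=\int_0^a(B-U)\,\phi\,w\,ds . \]
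The function $U$ is convex, so Lemma~\ref{lem-interval} turns this identity into an inequality for convex $\phi$. If $y\in Q_0$, the whole segment $\{(su,(1-s)y)\mid0\leq s\leq a\}$ lies in $P$. We apply the inequality to the restriction of $f$ to this segment, and integrate over $\Delta_{I_0}\times Q_0$. Since $f\geq0$, we obtain
\begin{equation}\label{eq-s}
\int_{P\cap\{s=0\}}f\,d\sigma_b+\int_{G_{I_0}}f\,d\sigma_b\geq\int_{P\cap\{y\in Q_0\}}(B-U)\,f\,dz ,
\end{equation}
where the first term is present only if $p=1$.

\smallskip
The inequalities \eqref{eq-u}, \eqref{eq-y} and \eqref{eq-s} use different facets. Adding them gives $\int_{\partial P}f\,d\sigma_b\geq\int_PDf\,dz$ for an explicit function $D$. It remains to check that $D\geq B-2/3$.

If $y\in Q_0$, then
\[ D=B+\ell_2\,\frac{\Psi_s-m(m-1)}r\geq B-\frac23 . \]
Indeed, the fraction vanishes for $r\leq1/2$, and it is at least $-2/3$ for $r>1/2$ by Proposition~\ref{prop-lateral}(ii).

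If $y\notin Q_0$, then $D\geq\ell_2\Psi_s/r$, and we claim that $\Psi_s/r\geq0.94\,m^2/\eps_*$. There is a block $I\neq I_0$ with $1-y_I<\eps_I\leq\eps_*$, so for $r>1/2$ the claim follows from Proposition~\ref{prop-lateral}(iii). If $r\leq1/2$, then $a\geq s\geq1/2$. Thus $\eps_*=1/2$, and $\Psi_s/r\geq m(m-1)/\eps_*$, which is again enough. By the claim and \eqref{eq-A0bound},
\[ \eps_*D\geq0.98\cdot0.94\,m^2\geq0.88\,n^2\geq\eps_*B .\qedhere \]
\end{proof}

\subsection{The extremal affine function}

The remaining truncations have a very small effect on $A$, even when $P_0$ is thin.

\begin{prop}\label{prop-compare}
We have $|A-A_0|\leq10^{-3}$ on $P$.
\end{prop}

\begin{proof}
All sums below run over the blocks $I\neq I_0$ with $\eps_I>0$. There are at most $n$ of them. We first estimate
\[ \gamma=\sum_I\frac{|C_I|}{\eps_I\,|P_0|}. \]
If $I$ has $q$ elements, then $1-z_I$ has the beta distribution with parameters $(n+1-q,q)$ on $\Delta$. Hence $|C_I|\leq\binom n{q-1}\eps_I^{\,n+1-q}|\Delta|$, and
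\[ |C_I|/\eps_I\leq n^{d-1}\eps_*^{\,n-d}\,|\Delta| . \]
By a change of variable and Markov's inequality,
\[ \int_0^{\eps_*}w\,ds\geq(2\eps_*)^p\int_0^{1/2}w\,ds\geq\frac{(2\eps_*)^p}2\int_0^1w\,ds . \]
Thus $|P_0|\geq\frac12(2\eps_*)^d|\Delta|$. Since $\eps_*\leq1/2$, these two bounds give $\gamma\leq2\,(2n)^d\,2^{-n}$. Now $d\leq\sqrt{n/50}$, and the function
\[ 1+5\log_2n+\sqrt{n/50}\,\log_2(2n)-n \]
is decreasing for $n\geq50$, with value less than $-14$ at $n=50$. We conclude that
\begin{equation}\label{eq-gamma}
n^5\gamma\leq2^{-14}.
\end{equation}

Put $g=A-A_0$ and $K=\sup_{P_0}|g|$. The pieces $C_I$ are contained in $P_0$ and do not meet $G_{I_0}$. The definitions of $A$ and $A_0$ give
\begin{align*}
\int_Pg^2\,dz&=\int_{\partial P}g\,d\sigma-\int_{\partial P_0}g\,d\sigma+\sum_I\int_{C_I}A_0\,g\,dz\\
&\leq K\sum_I\Big(\sigma(\partial C_I)+\int_{C_I}|A_0|\,dz\Big).
\end{align*}
The polytope $C_I$ has at most $n+2$ facets. The label of each facet $F$ takes a value at least $\eps_I$ somewhere on $C_I$. Considering the pyramid over $F$, we get $\eps_I\,\sigma(F)\leq n|C_I|$. With \eqref{eq-small} and \eqref{eq-A0bound}, this yields
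\begin{equation}\label{eq-upper}
\int_Pg^2\,dz\leq K\big(n(n+2)+0.52\,n^3\big)\gamma\,|P_0|\leq K\,n^3\gamma\,|P_0| .
\end{equation}

On the other hand, a convex body in $\R^n$ with barycenter $0$ and identity covariance matrix lies in the ball of radius $\sqrt{n(n+2)}$ centered at $0$, by \cite[Theorem 4.1]{KLS}. By the Cauchy--Schwarz inequality, the supremum of $|g|$ on $P_0$ is then at most $n+1$ times its quadratic mean. Since $\sum|C_I|\leq\gamma|P_0|$, we obtain from \eqref{eq-gamma}
\[ \int_Pg^2\,dz\geq K^2|P_0|\Big(\frac1{(n+1)^2}-\gamma\Big)\geq\frac{K^2|P_0|}{2(n+1)^2}. \]
Comparison with \eqref{eq-upper} gives $K\leq2(n+1)^2n^3\gamma\leq3\cdot2^{-14}$.
\end{proof}

\subsection{Existence of extremal metrics}

\begin{theorem}\label{thm-estimate}
Let $X$ be as in Theorem~\ref{thm-main}, and let $P$ be the polytope of a Kähler class $H-\sum\eps_IE_I$. Then every convex function $f$ on $P$ with $f\geq f(b)=0$ satisfies
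\[ \DF(f)\geq\frac14\int_Pf\,dz . \]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-boundary}, we may take $\psi=A_0-n-2/3$ in Theorem~\ref{thm-criterion}. By Proposition~\ref{prop-compare}, we have $\psi+n+1=A_0+1/3\geq A+1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Every Kähler class is a positive multiple of a class of the form $H-\sum\eps_IE_I$. Its polytope is uniformly K-stable by Theorem~\ref{thm-estimate}, so Theorem~\ref{thm-YTD} provides an extremal metric.
\end{proof}

\section{Examples: blow-ups at points}\label{sec-examples}

In this section $d=1$ and $n\geq50$. The blocks are the indices $0,\dots,n$. We order them so that $\eps_0$ is the largest parameter, with $\eps_i=0$ if the $i$-th coordinate point is not blown up.

\subsection{Metrics of constant scalar curvature}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
By Theorem~\ref{thm-main}, a class contains a cscK metric if and only if $A$ is constant. If all $n+1$ parameters $\eps_i$ are equal, then $A$ is constant by symmetry, and \eqref{eq-cone} reads $\eps_i<1/2$. We prove conversely that the parameters are equal when $A$ is constant.

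Rescale the measures so that $|\Delta|=1$. The piece $C_i$ is a simplex of volume $\eps_i^n$, and each of its facets has measure $n\eps_i^{n-1}$. The mean of $A$ is therefore
\[ \bar A=\frac{n(n+1)-n(n-1)\sum_i\eps_i^{n-1}}{1-\sum_i\eps_i^n}. \]
The mean of $z_i-z_j$ is $1-\eps_i$ on $C_i$ and on $\partial C_i$, and it is $1-\eps_i-\eps_i/n$ on $G_i$. It follows that
\[ \int_{\partial P}(z_i-z_j)\,d\sigma-\bar A\int_P(z_i-z_j)\,dz=\Phi(\eps_j)-\Phi(\eps_i), \]
where
\[ \Phi(\eps)=\eps^{n-1}\big(n(n-1)(1-\eps)+2\eps-\bar A\,\eps(1-\eps)\big). \]
So if $A$ is constant, all the values $\Phi(\eps_i)$ are equal.

Suppose first that $\eps_0\leq\frac{n-1}{n+1}$. Then $\bar A\leq n(n+1)$, and on $[0,\frac{n-1}{n+1}]$ we have
\[ \Phi'(\eps)\geq n\,\eps^{n-2}\big(n-1-(n+1)\eps\big)^2 . \]
Thus $\Phi$ is injective on this interval, and the $\eps_i$ are equal.

Suppose now that $a=1-\eps_0<\frac2{n+1}$. We show that $\Phi(\eps_0)>\Phi(\eps_1)$, which excludes this case. Here $\rho(s)=\rho(0)r^{n-1}$, with $\rho(0)=n/(1-\eps_0^n)\leq n+1/a\leq3/a$. By \eqref{eq-A0}, the mean of $A_0$ on $P_0$ is
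\[ \bar A_0=\rho(0)+\rho(a)+n(n-1)\int_0^a\frac\rho r\,ds . \]
The error bound for the trapezoidal rule gives
\[ \rho(0)+\rho(a)\leq\frac2a+\frac{a^2}6(n-1)(n-2)\rho(0)\leq\frac2a+\frac a2(n-1)(n-2). \]
Also, $1/r\leq1/\eps_0-(a-s)$, and $a-\bar s\geq a/2$ by \eqref{eq-t}. Hence
\[ \bar A_0\leq\frac2a+\frac{n(n-1)}{\eps_0}-(n-1)a\leq\frac{n(n-1)}a . \]
For $i\geq1$ with $\eps_i>0$, removing $C_i$ lowers the boundary measure and the volume in the ratio $n(n-1)/\eps_i$, which exceeds $\bar A_0$. So $\bar A\leq\bar A_0$, and
\[ \Phi(\eps_0)=a\,\eps_0^n\Big(\frac2a+\frac{n(n-1)}{\eps_0}-\bar A\Big)\geq(n-1)\,a^2\eps_0^n\geq\frac{(n-1)\,a^2}9 . \]
On the other hand, $\Phi(\eps_1)\leq n(n-1)a^{n-1}$. This is smaller, since $9n\,a^{n-3}<1$.
\end{proof}

\subsection{Comments}

\begin{remark}
As soon as two points are blown up, the anticanonical class has degree $3-n<0$ on the strict transform of the line joining them, so it is not nef. When $n+1$ points are blown up, the Picard number is $n+2$ and the connected automorphism group is the torus $(\C^*)^n$. Thus the metrics of Corollary~\ref{cor-main} have no continuous symmetry beyond the toric one in that case.
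\end{remark}

\begin{remark}\label{rem-ZZ}
The criterion of \cite{ZZ,DJ} asks that $A\leq(n+1)/L(x_0)$ on the cone over each facet $\{L=0\}$, for some base point $x_0$. Take $n+1$ points with equal parameters $\eps<1/2$. Then $A=\bar A>n^2$. The labels of the exceptional facets add up to $(n+1)(1-\eps)-1>(n-1)/2$, so one of them exceeds $1/3$ at $x_0$. That criterion therefore fails for every $\eps$ and every $x_0$.
\end{remark}

\end{document}
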